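\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assume}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[Concentration for radial transport costs by a union bound]{Concentration of the empirical measure for radial transport costs by a single union bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

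\begin{document}

\begin{abstract}
We give a short proof, from first principles, of the concentration inequalities of Larsson, Park and Wiesel for the optimal transport cost between a probability measure on $\R^d$ and its empirical measure. One union bound shows that the square roots of true and empirical masses are close on all unions of dyadic cells. The rest is a deterministic greedy matching. The compactly supported case is a consequence rather than an input, and one moment hypothesis and one error term of the original theorem disappear.

We also show that the uniformity of the constants claimed in the original statement needs a small correction, and we prove the corrected form.
\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,X_2,\dots$ be independent with common law $\mu$ on $\R^d$, and write $\mu_N:=\frac1N\sum_{i=1}^N\delta_{X_i}$. A function $f\colon[0,\infty)\to[0,\infty)$ defines the radial transport cost
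\[
\D_f(\mu,\nu):=\inf_{\pi}\int f(|u-v|)\,d\pi(u,v),
\]
where $\pi$ runs over the couplings of $\mu$ and $\nu$. For $f(r)=r^p$ we write $\T_p$. When $\mu$ has bounded support, Fournier and Guillin \cite[Proposition 10]{FG} showed that
\begin{equation}\label{eq:FG}
\Pb(\T_p(\mu,\mu_N)>x)\le Ce^{-cN\varphi(x)},
\end{equation}
where $\varphi(x)$ equals $x^2$, $x^2/\log^2(2+1/x)$ or $x^{d/p}$ according as $p>d/2$, $p=d/2$ or $p<d/2$.

Larsson, Park and Wiesel \cite[Theorem 2.3]{LPW} extended this to unbounded laws and to costs that are $O(r^p)$ near zero but may grow very fast. The only price for unboundedness is the deviation probability of one sample mean. Their proof conditions on the number of samples in each dyadic annulus and applies \eqref{eq:FG} to the conditional laws. It then controls the numbers themselves by symmetrizing a self-normalized empirical process. It takes seven lemmas, one of which is \eqref{eq:FG}, proved in \cite{FG} by Poissonization.

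The purpose of this note is to show that none of these tools is needed. For every function $h$ with values in $[0,1]$, the difference $\sqrt{\mu_N(h)}-\sqrt{\mu(h)}$ is sub-Gaussian at scale $N^{-1/2}$, however small $\mu(h)$ is. A single union bound therefore controls all annuli at all resolutions, each with an error adapted to its mass. The resulting event is symmetric in $\mu$ and $\mu_N$, so one deterministic lemma yields both the estimate with true moments and the estimate with empirical moments.

The argument gives slightly more than \cite{LPW}. Their higher moment hypothesis (c1) can be dropped, and their two cases merge into the better one. In one respect their statement has to be amended. All of its inequalities hold, but the constant $c$ cannot be uniform as the normalizing factor tends to $1$. See Remark~\ref{rmk:LPW} and Example~\ref{ex:counter}.

\subsection{Related work}

\subsubsection*{Couplings}
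Matching along nested partitions is classical. It appears in \cite{AKT,DSS,BLG,FG}; see \cite[Proposition 1]{WB} for a general statement and its history. Decompositions into annuli are used in \cite{DSS,BLG,FG}, and a decomposition for general costs in \cite{SH}. From \cite{LPW} we take the hypotheses, the idea of charging unmatched mass to a growth function $G$ and isolating the sample mean of $G$, and the use of geometric weights in a union bound over annuli.

\subsubsection*{Concentration estimates}
The square root inequality for binomial variables is due to Okamoto \cite{Ok}. A union bound over all unions of cells is the usual proof of the Bretagnolle--Huber--Carol inequality \cite[Proposition A.6.6]{vdVW}. The closest recent work we know of is by Dedecker, Fischer and Michel \cite{DFM}. They treat Wasserstein distances of order $p\ge1$ on Polish spaces and reprove \eqref{eq:FG} from Rosenthal's inequality with optimal constants. For unbounded laws they again apply the bounded case to each annulus. Our contribution is to combine the classical ingredients above so that no reduction to the bounded case takes place.

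\subsection{Organization of the paper}
Section~\ref{sec:main} states the theorem and compares it with \cite{LPW}. Section~\ref{sec:ex} contains examples. The proof is in Section~\ref{sec:proof}, which does not use Section~\ref{sec:ex} or any of the cited results.

\subsection{Notation}
For a finite measure $\nu$ on $\R^d$ we put $\nu(h):=\int h\,d\nu$, and as in \cite{LPW},
\[
M_q(\nu):=\int|u|^q\,d\nu(u),\qquad M_q(\nu;G):=\int G(|u|)^q\,d\nu(u).
\]
Fix $d\ge1$ and $p>0$. For $x>0$ and $\eta\in(0,\frac12\wedge\frac pd]$ set
\[
\Lambda(x):=\begin{cases}\log^2(2+1/x)&\text{if }p=d/2,\\ 1&\text{otherwise,}\end{cases}
\qquad\qquad \varphi_\eta(x):=\frac{x^{1/\eta}}{\Lambda(x)}.
\]
The largest value of $\eta$ gives $\varphi$. The symbol $\lesssim$ hides a factor depending only on $d$ and $p$.

\section{Main result}\label{sec:main}

The following is \cite[Assumption 2.1]{LPW} without its condition (c1).

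\begin{assume}\label{ass}
The functions $f,g,G\colon[0,\infty)\to[0,\infty)$ and $S\colon[0,\infty)\to(0,\infty)$ and the law $\mu$ have the following properties.
\begin{enumerate}[label=(\alph*)]
\item $f$ is lower semicontinuous, and $G$ and $S$ are nondecreasing.
\item For all $R\ge0$, $r\in[0,1]$ and $u,v\in\R^d$,
\[
f(Rr)\le g(R)r^p,\qquad f(|u-v|)\le G(|u|)+G(|v|).
\]
\item $M_1(\mu;S)<\infty$, and for some $c_0>0$ and $\eta\in(0,\frac12\wedge\frac pd]$,
\[
\K_g:=g(2)+\sum_{k\ge1}\frac{2^{kc_0}g(2^{k+1})}{S(2^{k-1})^{1-\eta}}<\infty,\qquad
\K_G:=G(1)+\sum_{k\ge1}\frac{2^{kc_0}G(2^{k})}{S(2^{k-1})^{1-\eta}}<\infty.
\]
\end{enumerate}
\end{assume}

We abbreviate
\[
\K:=\K_g+\K_G,\qquad L(\nu):=(1\vee M_1(\nu;S))^{1-\eta},\qquad \Delta_N:=M_1(\mu_N;G)-M_1(\mu;G).
\]
The moment $M_1(\mu;G)$ is finite by \eqref{eq:sum} below.

\begin{thm}\label{thm:main}
Under Assumption~\ref{ass}, let the number $F$ and the random variables $F_N$ satisfy
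\[
F\ge L(\mu)+M_1(\mu;G),\qquad F_N\ge L(\mu_N)+M_1(\mu_N;G).
\]
\begin{enumerate}[label=(\alph*)]
\item There are $c,C>0$ such that for all $N\ge1$ and $x>0$,
\begin{align}
\Pb(\D_f(\mu,\mu_N)>Fx)&\le Ce^{-cN\varphi_\eta(x)}\ind{\{x\le2\}}+\Pb(\Delta_N>x),\label{eq:true}\\
\Pb(\D_f(\mu,\mu_N)>F_Nx)&\le Ce^{-cN\varphi_\eta(x)}\ind{\{x\le2\}}+\Pb(-\Delta_N>x).\label{eq:emp}
\end{align}
The constant $C$ depends only on $c_0$, and $c$ only on $d,p,\eta,\K,L(\mu)$ and $M_1(\mu;G)$.
\item Let $\theta>0$. If $F\ge1+\theta$, then \eqref{eq:true} holds with the same $C$ and with $c$ depending only on $d,p,\eta,\K$ and $\theta$. The same is true of \eqref{eq:emp} if $F_N\ge1+\theta$.
\end{enumerate}
\end{thm}

\begin{rmk}[Comparison with {\cite[Theorem 2.3]{LPW}}]\label{rmk:LPW}
That theorem assumes in addition that $M_p(\mu)$ and $M_\gamma(\mu;G)$ are finite for some $\gamma>1$. It uses
\begin{equation}\label{eq:FLPW}
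F=L(\mu)+(1\vee M_p(\mu))^{\varepsilon}M_\gamma(\mu;G)^{1/\gamma}
\end{equation}
and the same expression in $\mu_N$ for $F_N$. Here $\varepsilon=1/2-1/\gamma$ if $\gamma>2$, and $\varepsilon\in(0,1-1/\gamma)$ otherwise. It asserts \eqref{eq:true} and \eqref{eq:emp} with some constant $A_0$ in place of $2$. For $\gamma\le2$ it has the additional term $C\exp(-cN^{2(1-1/\gamma-\varepsilon)}x^2)\ind{\{x\le A_0\}}$ on the right. By Jensen's inequality these $F$ and $F_N$ are admissible in Theorem~\ref{thm:main}. So part (a) gives all four inequalities of \cite{LPW}, without the additional term.

It is also stated in \cite{LPW} that $c$ can be chosen independently of $\mu$. Part (b) gives this whenever the normalizing factor is at least $1+\theta$, and hence always for the factors $F\vee(1+\theta)$ and $F_N\vee(1+\theta)$. Without such a proviso the claim is false, by Example~\ref{ex:counter}. The last step of the proof in \cite{LPW} in fact produces the threshold $(1+\lambda F)x$ for any fixed $\lambda>0$, and this is at most $Fx$ only if $F\ge1/(1-\lambda)$. Our estimate \eqref{eq:core} gives the smaller threshold $(1+\lambda L(\mu))x$.
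\end{rmk}

\section{Examples}\label{sec:ex}

\subsection{Estimates for compactly supported measures}
Let $\mu$ be supported in the closed unit ball. Take $f(r)=g(r)=r^p$, $G(r)=2^p(1\vee r)^p$, $S(r)=1\vee r^{3p}$, $c_0=p/4$ and $\eta=\frac12\wedge\frac pd$. Then $\Delta_N=0$, and Theorem~\ref{thm:main}(b) gives
\[
\Pb(\T_p(\mu,\mu_N)>(1+2^p)x)\le Ce^{-cN\varphi(x)}
\]
with $c,C$ depending only on $d,p$. After rescaling, this is \eqref{eq:FG}.

\subsection{Estimates for \texorpdfstring{$\T_p$}{Tp}}
Suppose that $M_q(\mu)<\infty$ for some $q>p$, and let $\eta\le\frac12\wedge\frac pd$ satisfy $0<\eta<1-p/q$. Take $g(r)=r^p$, $G(r)=2^pr^p$, $S(r)=1\vee r^q$ and $0<c_0<q(1-\eta)-p$. With $F=1+L(\mu)+2^pM_p(\mu)$ we obtain
\[
\Pb(\T_p(\mu,\mu_N)>Fx)\le Ce^{-cN\varphi_\eta(x)}\ind{\{x\le2\}}+\Pb\big(M_p(\mu_N)-M_p(\mu)>2^{-p}x\big),
\]
where $c,C$ depend only on $d,p,q,\eta$. Unlike in \cite[Example 3.3]{LPW}, the range $q\le2p$ needs no separate treatment.

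\subsection{Dependence of the constants}
The proviso in Theorem~\ref{thm:main}(b) cannot be removed, even for the factors \eqref{eq:FLPW}.

\begin{ex}\label{ex:counter}
Let $d=p=1$, $\gamma=3$, $\eta=1/2$, $c_0=1/4$, $g(r)=r$ and $S(r)=1\vee r^3$. Let $N$ be a large power of $4$ and $\delta:=1/(8N)$. Define
\[
f(r):=r\wedge\delta\ \text{ on }[0,1],\qquad f(r):=4^j\ \text{ on }(4^j,4^{j+1}]\text{ for }j\ge0,\qquad G(r):=\delta\vee f(2r).
\]
Let $\mu$ put mass $\rho$ at the point $2H$, where $H\ge1$ is a power of $4$, and spread the remaining mass uniformly on $I:=[-\frac12,\frac12]$. Assumption~\ref{ass} holds, and $\K_g,\K_G$ do not depend on $N$. We have $G(|u|)=\delta$ on $I$ and $G(2H)=H$. If $J$ is the number of samples at $2H$, then $\Delta_N=(H-\delta)(J/N-\rho)$.

Any coupling of $\mu$ and $\mu_N$ moves mass at least $|J/N-\rho|$ between $I$ and $2H$, at unit cost $H$. The points of $I$ farther than $\delta$ from every sample have Lebesgue measure at least $3/4$. If $J\le1$ and $\rho,1/N$ are small, then mass at least $1/2$ is moved from these points within $I$, at unit cost $\delta$. Thus
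\[
\D_f(\mu,\mu_N)\ge H|J/N-\rho|+\delta/2\qquad\text{on }\{J\le1\}.
\]
Fix $x=1/16$, and let $F,F_N$ be as in \eqref{eq:FLPW}.
\begin{enumerate}[label=(\roman*)]
\item Take $H=N/16$ and $\rho=N^{-7}$. Then $F=1+\delta+o(\delta)$. So $\D_f(\mu,\mu_N)>Fx$ on $\{J=1\}$, an event of probability $\sim N^{-6}$. But $\Pb(\Delta_N>x)\le\Pb(J\ge2)\le N^{-12}$.
\item Take $H=N^2/16$ and $\rho=N^{-2}$. On $\{J=0\}$, whose probability tends to $1$, we have $F_N=1+\delta$ and $\D_f(\mu,\mu_N)>F_Nx$. But $-\Delta_N\le H\rho=x$ always.
\end{enumerate}
Hence neither \eqref{eq:true} nor \eqref{eq:emp} holds with $c,C$ depending only on $d,p,\gamma,\eta,c_0,\K_g,\K_G$.
\end{ex}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Partitions}
Let $A^0:=\{|u|\le1\}$ and $A^k:=\{2^{k-1}<|u|\le2^k\}$ for $k\ge1$. Put $g_k:=g(2^{k+1})$ and $G_k:=G(2^k)$. Every probability measure $\sigma$ satisfies $\sigma(A^k)\le M_1(\sigma;S)/S(2^{k-1})$ for $k\ge1$, and therefore
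\begin{equation}\label{eq:sum}
M_1(\sigma;G)\le\sum_{k\ge0}2^{kc_0}(g_k+G_k)\,\sigma(A^k)^{1-\eta}\le\K L(\sigma).
\end{equation}

Repeated bisection divides $[-2^k,2^k]^d$ into $2^{\ell d}$ cubes of side $2^{k+1-\ell}$. Intersecting these with $A^k$, and assigning common faces consistently, gives nested partitions $\cQ^k_0=\{A^k\},\cQ^k_1,\dots$ of $A^k$. If $u,v$ lie in the same cell of $\cQ^k_\ell$, then $|u-v|/2^{k+1}\le1\wedge\sqrt d\,2^{-\ell}$, so that
\begin{equation}\label{eq:cell}
f(|u-v|)\le d^{p/2}2^{-\ell p}g_k.
\end{equation}

Let $h_k(u):=G(|u|)\ind{A^k}(u)/G_k$, with $h_k:=0$ if $G_k=0$. Let $\cH^k_\ell$ consist of $h_k$ and the indicators of all nonempty unions of cells of $\cQ^k_\ell$. This family has at most $2^{2^{\ell d}}$ members, and each satisfies $0\le h\le\ind{A^k}$.

\begin{df}
Let $y>0$. Two probability measures $\sigma,\tau$ are \emph{$y$-close} if
\[
\big(\sqrt{\sigma(h)}-\sqrt{\tau(h)}\big)^2\le2^{\ell d+kc_0}\,y\qquad\text{for all }k,\ell\ge0\text{ and }h\in\cH^k_\ell.
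\]
\end{df}

\subsection{Sketch of the proof}
Lemma~\ref{lem:prob} shows that $\mu$ and $\mu_N$ are $y$-close except with probability $Ce^{-Ny}$. Lemma~\ref{lem:det} couples any two $y$-close measures. On an annulus of mass at most $2^{kc_0}y$ nothing is matched, and the cost is charged to $G$. On any other annulus the two masses are comparable, and we match greedily from fine cells to coarse ones. The theorem follows by taking $y=c\varphi_\eta(x)$.

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{lem}\label{lem:prob}
There is $C$, depending only on $c_0$, such that for all $N\ge1$ and $y>0$,
\[
\Pb(\mu\text{ and }\mu_N\text{ are not $y$-close})\le Ce^{-Ny}.
\]
\end{lem}

\begin{proof}
We first show that for measurable $h\colon\R^d\to[0,1]$ and $t>0$,
\begin{equation}\label{eq:sqrt}
\Pb\big(\big|\sqrt{\mu_N(h)}-\sqrt{\mu(h)}\big|>t\big)\le2e^{-Nt^2}.
\end{equation}
We may assume that $a:=\mu(h)>0$. For $z>0$, convexity gives $z^h\le1+(z-1)h$, so $\E[z^{N\mu_N(h)}]\le e^{N(z-1)a}$. Given $b>0$, take $z=\sqrt{b/a}$. By Markov's inequality and $\log z\ge1-1/z$, the event $\{\mu_N(h)\ge b\}$ if $b>a$, or $\{\mu_N(h)\le b\}$ if $b<a$, has probability at most
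\[
e^{N(z-1)a-Nb\log z}\le e^{-N(\sqrt a-\sqrt b)^2}.
\]
Choosing $\sqrt b=\sqrt a\pm t$ proves \eqref{eq:sqrt}; the lower deviation is impossible if $t\ge\sqrt a$.

Now suppose that $Ny\ge2$, and put $j:=2^{\ell d+kc_0}\ge1$. By \eqref{eq:sqrt}, the probability that closeness fails for some $h\in\cH^k_\ell$ is at most $2e^{j}e^{-Nyj}\le2e^{2-Ny}e^{-j}$. Summing over $k$ and $\ell$ proves the lemma with
\[
C:=3e^2\sum_{k,\ell\ge0}\exp(-2^{\ell+kc_0})<\infty.
\]
Since $C\ge e^2$, the case $Ny<2$ is trivial.
\end{proof}

\begin{lem}\label{lem:det}
There is $\kappa$, depending only on $d,p$, such that any $y$-close probability measures $\sigma,\tau$ with $L(\sigma),L(\tau)<\infty$ satisfy
\[
\D_f(\sigma,\tau)\le M_1(\tau;G)-M_1(\sigma;G)+\kappa\K L(\sigma)\,(y\Lambda(y))^\eta.
\]
\end{lem}

\begin{proof}
For each $k$ we construct a measure $\pi_k$ on $A^k\times A^k$ whose marginals are at most $\sigma$ and $\tau$. Let $\sigma_k$ and $\tau_k$ be the parts of $\sigma|_{A^k}$ and $\tau|_{A^k}$ that it leaves unmatched. The measures $\sum_k\sigma_k$ and $\sum_k\tau_k$ have equal mass, and any coupling of them costs at most $\sum_kM_1(\sigma_k+\tau_k;G)$. Hence
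\[
\D_f(\sigma,\tau)\le M_1(\tau;G)-M_1(\sigma;G)+\sum_{k\ge0}R_k,
\]
where
\[
R_k:=\int f(|u-v|)\,d\pi_k+M_1(\sigma_k+\tau_k;G)+G_k\big(\sigma(h_k)-\tau(h_k)\big).
\]
Fix $k$ and write $a:=\sigma(A^k)$. By \eqref{eq:sum} and $\eta\le1$, it suffices to arrange that
\begin{equation}\label{eq:goal}
R_k\lesssim(g_k+G_k)\,a^{1-\eta}\big(2^{kc_0}y\Lambda(y)\big)^\eta.
\end{equation}

\medskip\noindent\textbf{Case 1: $a\le2^{kc_0}y$.}
Take $\pi_k=0$. Then $R_k=2G_k\sigma(h_k)\le2G_ka\le2G_ka^{1-\eta}(2^{kc_0}y)^\eta$. This gives \eqref{eq:goal}, as $\Lambda\ge(\log2)^2$.

\medskip\noindent\textbf{Case 2: $s:=2^{kc_0}y/a<1$.}
Closeness gives $\sqrt{\tau(A^k)}\le\sqrt a+\sqrt{as}\le2\sqrt a$. So for every $h\in\cH^k_\ell$,
\begin{equation}\label{eq:rel}
|\sigma(h)-\tau(h)|=\big(\sqrt{\sigma(h)}+\sqrt{\tau(h)}\big)\big|\sqrt{\sigma(h)}-\sqrt{\tau(h)}\big|\le3a\sqrt{2^{\ell d}s}.
\end{equation}
Let $n$ be the least integer with $2^{nd}s\ge1$. For $\ell=n,n-1,\dots,0$ in turn, match within each cell of $\cQ^k_\ell$ as much of the still unmatched mass as possible, using a multiple of the product of the two remainders. Let $\pi_k$ be the sum of these matchings.

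Each step removes equal amounts of $\sigma$ and $\tau$ from every cell of the same or a coarser level. After step $\ell$, the unmatched $\sigma$-mass in a cell $Q\in\cQ^k_\ell$ is therefore $(\sigma(Q)-\tau(Q))_+$. These amounts add up to $\sigma(B)-\tau(B)$ for a union $B$ of cells, which is at most $3a\sqrt{2^{\ell d}s}$ by \eqref{eq:rel}. Consequently step $\ell$ moves mass at most $3a\sqrt{2^{(\ell+1)d}s}$. This is also true for the first step $\ell=n$, because the bound then exceeds $a$. The unit cost in step $\ell$ is bounded by \eqref{eq:cell}.

After the last step, $\sigma_k+\tau_k$ has mass $|\sigma(A^k)-\tau(A^k)|$. By \eqref{eq:rel} with $\ell=0$, the last two terms of $R_k$ are thus each at most $3G_ka\sqrt s$. Altogether, since $2^{nd}<2^d/s$,
\[
R_k\lesssim(g_k+G_k)\,a\sqrt s\sum_{\ell=0}^n2^{\ell(d/2-p)}
\lesssim(g_k+G_k)\,a\cdot\begin{cases}\sqrt s&\text{if }p>d/2,\\ \sqrt s\,\log(2+1/s)&\text{if }p=d/2,\\ s^{p/d}&\text{if }p<d/2.\end{cases}
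\]
In each case the last factor equals $(s\Lambda(s))^{\frac12\wedge\frac pd}$. This is $\lesssim(s\Lambda(s))^\eta$, because $s\Lambda(s)\le3$. Finally $s\ge y$, so $\Lambda(s)\le\Lambda(y)$, and \eqref{eq:goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\D:=\D_f(\mu,\mu_N)$, $m:=M_1(\mu;G)$ and $m_N:=M_1(\mu_N;G)$, so that $F\ge1+m$ and $F_N\ge1+m_N$. Any coupling shows that
\[
\D\le m+m_N=\Delta_N+2m=-\Delta_N+2m_N.
\]
If $x>2$, then $\Delta_N\le x$ implies $\D\le Fx$, and $-\Delta_N\le x$ implies $\D\le F_Nx$. If $m=0$, then $\D=0$ almost surely. So we may assume that $x\le2$ and $m>0$.

Fix $\lambda>0$ and put $y:=c\varphi_\eta(x)$ with $c\in(0,1)$. From $2+1/y\le c^{-1}(2+1/x)^{3+1/\eta}$ we get
\[
y\Lambda(y)\le c\,\big(3+1/\eta+\log_2(1/c)\big)^2\,x^{1/\eta}.
\]
We can therefore choose $c$, depending only on $d,p,\eta,\K,\lambda$, such that $\kappa\K(y\Lambda(y))^\eta\le\lambda x$. Apply Lemma~\ref{lem:prob}, and then Lemma~\ref{lem:det} to both $(\mu,\mu_N)$ and $(\mu_N,\mu)$. Outside an event of probability at most $Ce^{-cN\varphi_\eta(x)}$, we obtain
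\begin{equation}\label{eq:core}
\D\le\Delta_N+\lambda L(\mu)x\qquad\text{and}\qquad\D\le-\Delta_N+\lambda L(\mu_N)x.
\end{equation}

(b) Take $\lambda=\theta/(1+\theta)$. If $F\ge1+\theta$, then $\lambda L(\mu)\le\lambda F\le F-1$. So \eqref{eq:core} and $\Delta_N\le x$ imply $\D\le Fx$, which proves \eqref{eq:true}. The same argument with $F_N$ and $-\Delta_N$ proves \eqref{eq:emp}.

(a) Take $\theta=m/2$ and $\lambda=\min\{\theta/(1+\theta),\,m/(4L(\mu))\}$. Since $\D\ge0$ and $x\le2$, the first inequality in \eqref{eq:core} forces $m_N\ge m/2$. Thus both $F$ and $F_N$ are at least $1+\theta$ whenever \eqref{eq:core} holds, and we conclude as in (b).
\end{proof}

\end{document}
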